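\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\db}{\bar\partial}
\newcommand{\Db}{\bar D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{On the sharp stability of Jackiw--Pi vortices of arbitrary degree.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

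\begin{abstract}
We settle the quantitative stability problem for the Bogomolny inequality of a planar field with a self-generated magnetic field. This is a sharp magnetic Gagliardo--Nirenberg inequality, and its optimizers are the Jackiw--Pi vortices.

Assuming only a bound on the mass, we estimate the distance from a field to a single multi-vortex in terms of its deficit. The estimates need no symmetry and remain uniform when vortex points collide.

The deficit controls the $L^4$ error with no loss, the squared covariant energy distance up to one logarithm, and the squared $\dot H^1$ distance up to two logarithms. Both losses are optimal in every degree, including degree one.
\end{abstract}

\section{Introduction}

\blfootnote{MSC: 35A23, 35J61, 30D30. Keywords: Quantitative stability, Jackiw--Pi vortices, Singular Liouville equations, Magnetic Gagliardo--Nirenberg inequality.}

In this note we determine how close a planar field must be to a Jackiw--Pi vortex when it almost attains the Bogomolny bound. These vortices \cite{JP} are the static solutions of the self-dual Chern--Simons--Schr\"odinger equation. They are also the ``nonlinear Landau levels'' of the average-field theory of anyons \cite{ALN}.

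We identify $\R^2$ with $\C$ and write $\|\cdot\|_p$ for the norm of $L^p(\C)$. We denote the Cauchy transform by $\Ca h(z)=\frac1\pi\int\frac{h(w)}{z-w}\,dA(w)$, so that $\db\,\Ca h=h$. For $\phi\in H^1(\C;\C)$ set
\[
a_\phi=\Ca(|\phi|^2),\qquad \Db_\phi=\db+\overline{a_\phi},\qquad \nabla_\phi=\nabla-iA_\phi ,
\]
where $A_\phi$ is the real vector field with $A_{\phi,1}+iA_{\phi,2}=2i\,\overline{a_\phi}$. This is the Coulomb potential of the magnetic field $4|\phi|^2$. An integration by parts gives
\begin{equation}\label{bog}
\int|\nabla_\phi\psi|^2=4\int|\Db_\phi\psi|^2+4\int|\phi|^2|\psi|^2\qquad\text{for all }\psi\in H^1 .
\end{equation}
The choice $\psi=\phi$ yields the Bogomolny inequality
\begin{equation}\label{ineq}
\int|\nabla_\phi\phi|^2-4\int|\phi|^4=4\,\delta(\phi)^2\ge0,\qquad\text{where }\ \delta(\phi):=\|\Db_\phi\phi\|_2 .
\end{equation}

For a nowhere vanishing holomorphic map $F=(Q,P)^T$ with values in $\C^2$, let
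\[
S[F]=\frac{\det(F,F')}{|F|^2}=\frac{P'Q-PQ'}{|P|^2+|Q|^2}.
\]
We call $F$ a \emph{polynomial pair of degree $n$} if $P,Q$ are polynomials without common zeroes and $\max(\deg P,\deg Q)=n$. The corresponding functions $S[F]$ are the Jackiw--Pi vortices of degree $n$. They form a set $\M_n$, with $\M_0=\{0\}$.

Ataei, Lundholm and Nguyen \cite{ALN} proved that the constant $4$ on the left of \eqref{ineq} is optimal at a given mass $\|\phi\|_2^2$ exactly when this mass is at least $\pi$. They also proved that equality holds only at the masses $\pi n$, and then exactly on $\M_n$. (Their variables are $u=\bar\phi/\|\phi\|_2$ and $\beta=2\|\phi\|_2^2/\pi$.) It remains to decide whether, and in what form, $\delta(\phi)$ controls the distance from $\phi$ to $\M_n$. For the Sobolev inequality this is the question of Brezis and Lieb \cite{BL}, answered by Bianchi and Egnell \cite{BE}.

The main difficulty is that, for $n\geq2$, the set $\M_n$ is not compact modulo symmetries. If $S\in\M_n$, then $u=\ln|S|^2$ solves the singular Liouville equation
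\[
-\Delta u=8e^u-4\pi\sum_j\delta_{p_j},
\]
where the vortex points $p_j$ are the zeroes of $P'Q-PQ'$. As these points collide, $S$ can split into a tree of bubbles with unrelated scales.

The closest earlier results concern equivariant fields, for which only one vortex profile is present up to phase and scaling. In that class the linearized energy is coercive, see e.g.\ \cite{LL}. Kim, Kwon and Oh \cite[Lemma 4.4]{KKO} proved a nonlinear coercivity estimate near the equivariant vortex, with no loss and for arbitrary bounded mass. To our knowledge, no such nonlinear estimate was available without symmetry, even for $n=1$.

More is known for other self-dual models. Halavati \cite{Hal} treated abelian Higgs vortices. For harmonic maps between two-spheres, the Bianchi--Egnell estimate holds in degree one \cite{BMS} and fails in higher degree \cite{DSW}. Rupflin \cite{Rup} found its sharp logarithmic substitute; see also \cite{RW}.

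\

To state our result, we introduce the energy distance
\[
d(\phi,S)^2=\|\nabla_\phi\phi-\nabla_SS\|_2^2+\big\||\phi|^2-|S|^2\big\|_2^2 ,
\]
which compares the covariant derivatives and the magnetic fields. Theorems \ref{thm1}--\ref{thm3} below combine to give the following.

\begin{thm*}
Let $M>0$ and $n=\lfloor M/\pi\rfloor$. There is $C=C(M)$ with the following property. Let $\delta>0$, let $\phi\in H^1$ satisfy $\|\phi\|_2^2\le M$ and $\delta(\phi)\le\delta$, and put
\[
L=\ln\big(e+\delta^{-2}\|\phi\|_4^4\big).
\]
Then there exists $S\in\M_n$ such that
\begin{align}
&\|\phi-S\|_p\le C\sqrt p\;\delta^{1-2/p}\quad\text{for all }4\le p<\infty,\label{main1}\\
&d(\phi,S)^2\le C\,\delta^2L,\label{main2}\\
&\|\nabla(\phi-S)\|_2^2\le C\,\delta^2L^2.\label{main3}
\end{align}
For every $n\ge1$, the factors $L$ and $L^2$ cannot be replaced by $o(L)$ and $o(L^2)$, even for fields of mass exactly $\pi n$.
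\end{thm*}

In particular $\|\phi-S\|_4^4\le C\delta^2$. The power of $\delta$ in \eqref{main1} is dictated by the scaling $\phi\mapsto r\phi(r\,\cdot)$, which preserves the mass and multiplies $\delta(\phi)$ by $r$. In contrast with harmonic maps and with the equivariant theory, a logarithmic loss already appears in degree one.

Up to normalization, $\|\phi\|_2^2$ and $\delta(\phi)^2$ are the conserved charge and energy of the self-dual Chern--Simons--Schr\"odinger flow. Hence \eqref{main1} holds uniformly in time along its $H^1$ solutions, including those which blow up.

\

The proof does not linearize around a vortex. It is known \cite{DJPT} that the self-duality equation expresses the flatness of an $SU(2)$ connection. We combine this fact with Uhlenbeck's gauge \cite{Uhl} to approximate $\phi$ by a vortex measured in a slowly varying frame of $\C^2$ (Section \ref{sec3}). The central step is to remove the frame (Section \ref{sec2}). This turns out to be a \emph{linear} interpolation problem at the zeroes of $PQ$, which we solve one zero and one scale at a time. An induction on the number of colliding zeroes is also used in \cite{Tar}, to prove mass quantization for singular Liouville equations. Section \ref{sec4} contains the energy estimates and the examples showing their optimality.

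\section{Vortices with colliding zeroes: an interpolation result.}\label{sec2}

Let $F=(Q,P)^T$ be holomorphic and nowhere zero, and let $f=P/Q$. Then
\begin{equation}\label{Sf}
S[F]=\frac{Q^2}{|Q|^2}\,\frac{f'}{1+|f|^2},
\end{equation}
so $|S[F]|$ is the spherical derivative $f^\#$. We shall use the following classical fact.

\begin{thmx}[Dufresnoy; see {\cite[Theorem 6.1]{Hay}}]\label{thmA}
If $f$ is meromorphic in $B_r(z)$ and $\int_{B_r(z)}(f^\#)^2\le\pi/2$, then $f^\#(z)\le Cr^{-1}\|f^\#\|_{L^2(B_r(z))}$ with an absolute constant $C$.
\end{thmx}

Suppose that $F$ is a polynomial pair of degree $n\ge1$, and let $S=S[F]$. Since $\partial\db\ln|F|^2=|S|^2$, we have
\[
a_S=\partial\ln|F|^2,\qquad \Db_SS=0,\qquad \|S\|_2^2=\pi n .
\]
Let $Z$ be the zero set of $PQ$. It is non-empty and has at most $2n$ points. We have $|S|\le\frac12|f'/f|$, and at each point $a_S$ is a convex combination of $P'/P$ and $Q'/Q$. Therefore
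\begin{equation}\label{distZ}
|S(z)|\le\frac{n}{\dist(z,Z)},\qquad |a_S(z)|\le\frac n{\dist(z,Z)} .
\end{equation}

For an invertible $2\times2$ matrix $g$, possibly depending on $z$, we define
\[
S^g[F]=\frac{\det g\,\det(F,F')}{|gF|^2}=\det g\,\frac{|F|^2}{|gF|^2}\,S[F].
\]
If $g$ is weakly differentiable, $|g-I|\le\frac12$ and $\sigma=gF$, then $\partial\sigma=gF'+(\partial g)F$, and so
\begin{equation}\label{leib}
\Big|\frac{\det(\sigma,\partial\sigma)}{|\sigma|^2}-S^g[F]\Big|\le C|\nabla g| .
\end{equation}
Let $\HH=[0,\infty)\cdot SU(2)$ be the quaternions, a real subspace of dimension $4$ in $M_2(\C)$. For $q\in\HH$ and $v\in\C^2$ we have $|qv|^2=\det q\,|v|^2$. Hence
\begin{equation}\label{quat}
S^{qg}[F]=S^g[F]\qquad\text{for } q\in\HH\setminus\{0\}.
\end{equation}
We denote by $\Pi$ the real orthogonal projection of $M_2(\C)$ onto $\HH^\perp$. For $v\in\C^2\setminus\{0\}$ we set $N_v=\{X\in M_2(\C):Xv=0\}$.

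\begin{lemma}\label{alg}
There are absolute constants $\tau_0\in(0,\frac12)$ and $C$ such that, if $|g-I|\le\tau_0$ and $|k-I|\le\tau_0$, then:
\begin{enumerate}[label=(\roman*)]
\item $|S^k[F]-S^g[F]|\le C\,|\Pi(kg^{-1})|\,|S[F]|$;
\item for every $v\neq0$, the real linear map $X\mapsto\Pi(Xg^{-1})$ is an isomorphism from $N_v$ onto $\HH^\perp$, and its inverse has norm at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can write $k=qg+\Pi(kg^{-1})g$ with $q\in\HH$ close to $I$. The function $g\mapsto\det g/|gv|^2$ is Lipschitz near $I$, uniformly for $|v|=1$. So (i) follows from \eqref{quat}.

Non-zero quaternions are invertible, hence $N_v\cap\HH=\{0\}$. Since $N_v$ has real dimension $4$, the map $\Pi:N_v\to\HH^\perp$ is an isomorphism. By compactness its inverse is bounded uniformly in $v$. Finally, $X\mapsto Xg^{-1}$ maps $N_v$ onto $N_{gv}$, and (ii) follows.
\end{proof}

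The matrix functions $k$ for which $kF$ is holomorphic are the solutions of the linear equation $(\db k)F=0$. We first show that such functions can be prescribed modulo $\HH$ at separated points.

\begin{lemma}\label{corr}
Let $F$ be a polynomial pair of degree $n\geq 1$. Let $z_1,\dots,z_m$, with $m\le 2n$, have mutual distances at least $\rho>0$. Let $|g_i-I|\le\tau_0$ and $w_i\in\HH^\perp$ for $i=1,\dots,m$. Then there is a smooth map $\kappa:\C\to M_2(\C)$ such that
\[
(\db\kappa)F=0,\qquad \Pi\big(\kappa(z_i)g_i^{-1}\big)=w_i\quad\text{for all } i,
\]
and, for all $p\ge4$,
\[
\|\kappa\|_\infty+\rho^{1-2/p}\|\nabla\kappa\|_p\le C_n\max_i|w_i| .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\varepsilon(n)>0$ be small and $J=\lceil\pi n/\varepsilon^2\rceil$. For $r=8^{-j}\rho$ with $j=1,\dots,J$, the sets $\bigcup_i\{r/2<|z-z_i|<4r\}$ are pairwise disjoint. So we can fix one such $r$ for which the integral of $|S[F]|^2$ over this set is at most $\varepsilon^2$. By Theorem \ref{thmA},
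\[
|S[F]|\le C\varepsilon/r\quad\text{on }\ \Omega_i:=\{r\le|z-z_i|\le2r\}.
\]
Let $\mathsf P=FF^*/|F|^2$ be the orthogonal projection onto the line $\C F$. It satisfies $|\nabla\mathsf P|\le C|S[F]|$. Let $v_i$ be the value of $F$ at some point of $\Omega_i$. For $X_i\in N_{v_i}$ the product $X_i\mathsf P$ vanishes at that point, and therefore
\[
|X_i\mathsf P|+r|\nabla(X_i\mathsf P)|\le C\varepsilon|X_i|\quad\text{on }\Omega_i .
\]
Take standard cut-off functions $\chi_i$, equal to $1$ on $B_r(z_i)$ and supported in $B_{2r}(z_i)$, and define
\[
G=\sum_i(\db\chi_i)X_i\mathsf P,\qquad \kappa=\sum_i\chi_iX_i-\Ca G .
\]
Then $(\db\kappa)F=\sum_i(\db\chi_i)X_i(I-\mathsf P)F=0$. With $\mu=\max_i|X_i|$ we have $r|G|+r^2|\nabla G|\le C\varepsilon\mu$, and consequently
\begin{equation}\label{CG}
|\Ca G|\le Cn\varepsilon\mu,\qquad|\nabla\Ca G(z)|\le C\varepsilon\mu\sum_i\frac r{(r+|z-z_i|)^2}.
\end{equation}
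Thus the real linear map $(X_i)_i\mapsto(\Pi(\kappa(z_i)g_i^{-1}))_i$ differs from $(X_i)_i\mapsto(\Pi(X_ig_i^{-1}))_i$ by a map of norm at most $Cn\varepsilon$. By Lemma \ref{alg}(ii) it is invertible for small $\varepsilon$. So we can attain the values $w_i$ with $\mu\le C\max_i|w_i|$. The estimates follow from \eqref{CG} and $8^{-J}\rho\le r\le\rho$.
\end{proof}

We can now remove the frame $g$. The constants below do not depend on the position of the zeroes of $P$ and $Q$.

\begin{proposition}\label{key}
For every $n\ge1$ there are $\tau_n>0$ and $C_n$ with the following property. Let $F$ be a polynomial pair of degree $n$. Let $g:\C\to M_2(\C)$ be continuous, with $\|g-I\|_\infty\le\tau_n$ and $\nabla g\in L^p$ for all $4\le p<\infty$. Then there is $S\in\M_n$ such that
\[
\|S^g[F]-S\|_p\le C_n\|\nabla g\|_p\qquad\text{for all }4\le p<\infty .
\]
\end{proposition}

\begin{proof}
We order the set $Z=\{z_1,\dots,z_N\}$ as follows. The point $z_1$ is arbitrary. For $m\geq2$, the point $z_m\in Z$ has maximal distance from $\{z_1,\dots,z_{m-1}\}$, and we call this distance $\rho_m$. Then $\rho_2\ge\rho_3\ge\dots$, and so $z_1,\dots,z_m$ have mutual distances at least $\rho_m$.

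\medskip
\underline{Claim:} For $m=1,\dots,N$ there is a smooth map $k_m$ such that
\[
(\db k_m)F=0,\qquad \Pi(k_mg^{-1})=0\ \text{ at }z_1,\dots,z_m,
\]
\[
\|k_m-I\|_\infty\le C_n\|g-I\|_\infty,\qquad\|\nabla k_m\|_p\le C_n\|\nabla g\|_p\ \text{ for all }p\ge4 .
\]

We take the constant map $k_1=g(z_1)$. Suppose that $k_{m-1}$ has been found, and let $w=\Pi(k_{m-1}g^{-1})(z_m)$. Since $\Pi I=0$, we have $|w|\le C_n\|g-I\|_\infty$. Moreover $\Pi(k_{m-1}g^{-1})$ vanishes at a point at distance $\rho_m$ from $z_m$. Morrey's inequality, whose constant is bounded for $p\ge4$, then gives
\[
|w|\le C_n\,\rho_m^{1-2/p}\|\nabla g\|_p .
\]
We apply Lemma \ref{corr} with $\rho=\rho_m$, $g_i=g(z_i)$, $w_1=\dots=w_{m-1}=0$ and $w_m=-w$. Then $k_m=k_{m-1}+\kappa$ has the required properties. There are at most $2n$ steps, so the constants depend only on $n$, and the Claim is proved.

\medskip
Let $k=k_N$, and take $\tau_n\le\tau_0$ so small that $|k-I|\le\tau_0$. The map $kF$ is entire, and $|kF|$ is comparable to $|F|$. Hence $kF$ is a polynomial pair of degree $n$, and we set $S=S[kF]$. By \eqref{leib}, Lemma \ref{alg}(i) and \eqref{distZ},
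\[
|S-S^g[F]|\le C|\nabla k|+Cn\sum_{i=1}^N\frac{|\Pi(kg^{-1})|}{|z-z_i|}.
\]
The function $u=\Pi(kg^{-1})$ vanishes at every $z_i$. So Hardy's inequality $\|u/|z-z_i|\|_p\le\frac p{p-2}\|\nabla u\|_p$ applies and completes the proof.
\end{proof}

\section{Fields with bounded deficit: local analysis.}\label{sec3}

In this section $C$ denotes constants which depend only on $M$. Constants which also depend on a parameter $\eta\in(0,\frac1{10})$ are written $C_\eta$ or $c_\eta$. We use repeatedly the Sobolev--Trudinger inequality
\begin{equation}\label{trud}
\|u\|_{L^p}\le C\sqrt p\,\|u\|_{H^1},\qquad 2\le p<\infty,
\end{equation}
on the plane and on fixed discs. We start by isolating the regions where the mass concentrates.

\begin{lemma}\label{scale}
Let $\|\phi\|_2^2\le M$ and $\delta(\phi)\le1$. There are $r\in[c_\eta,\eta^2]$ and points $x_1,\dots,x_m$, with $0\le m\le C$ and mutual distances at least $8$, such that $\tilde\phi=r\phi(r\,\cdot)$ satisfies
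\begin{align}
&\int_{\{\eta/2<|z-x_i|<4\}}|\tilde\phi|^2\le\eta^4\quad\text{for all }i,\label{neck}\\
&\|\tilde\phi\|_{L^p(\C\setminus\bigcup_iB_\eta(x_i))}\le C_\eta\sqrt p\quad\text{for all }p\ge4.\label{outer}
\end{align}
\end{lemma}

\begin{proof}
We first show that there is an absolute constant $\varepsilon_0>0$ such that $\int_{B_{2R}(x)}|\phi|^2\le\varepsilon_0$ implies
\begin{equation}\label{epsreg}
\int_{B_R(x)}\big|\nabla|\phi|\big|^2\le CT,\qquad T:=\int_{B_{2R}(x)}\big(|\Db_\phi\phi|^2+R^{-2}|\phi|^2\big).
\end{equation}
Let $\chi$ be a cut-off function between the two discs, and put $X=\int\chi^2|\nabla|\phi||^2$. The diamagnetic inequality and \eqref{bog} with $\psi=\chi\phi$ give $X\le CT+C\int\chi^2|\phi|^4$. The embedding $W^{1,1}\subset L^2$ gives
\[
\int\chi^2|\phi|^4\le C\Big(\int|\nabla(\chi|\phi|^2)|\Big)^2\le C\varepsilon_0(X+T).
\]
These constants are absolute, so \eqref{epsreg} follows for small $\varepsilon_0$.

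Now let $N=M/\varepsilon_0$, fix an integer $J>N^2+NM\eta^{-4}$, and put $R=\eta^2(\eta/16)^J$. Let $Y$ be a maximal $4R$-separated set of points $y$ with $\int_{B_{2R}(y)}|\phi|^2>\varepsilon_0$. It has at most $N$ elements, and \eqref{epsreg} holds whenever $\dist(x,Y)\ge4R$. Integrating \eqref{epsreg} over these $x$, we find
\[
\int_{\{\dist(z,Y)\ge5R\}}\big|\nabla|\phi|\big|^2\le C_\eta .
\]
By a cut-off and \eqref{trud}, the $L^p$ norm of $\phi$ on $\{\dist(z,Y)\ge6R\}$ is at most $C_\eta\sqrt p$.

For $r=(16/\eta)^jR$ with $j=1,\dots,J$, the intervals $(\eta r/2,8r)$ are disjoint. At most $N^2$ of them contain the distance between two points of $Y$. For at most $NM\eta^{-4}$ of them, some annulus $\{\eta r/2<|z-y|<4r\}$ with $y\in Y$ carries a mass larger than $\eta^4$. We fix a value of $r$ for which neither happens.

Let $rx_1,\dots,rx_m$ be a maximal $8r$-separated subset of $Y$. Every point of $Y$ is within distance $\eta r/2$ of this subset, and $6R<\eta r/2$. Hence the discs $B_{\eta r}(rx_i)$ cover $\{\dist(z,Y)<6R\}$. After rescaling we obtain \eqref{neck} and \eqref{outer}.
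\end{proof}

Near each point $x_i$ we shall use the following result.

\begin{thmx}[Uhlenbeck \cite{Uhl}; see also {\cite[Chapter 6]{Weh}}]\label{thmB}
Let $d+\A$ be an $SU(2)$ connection of class $H^1$ on the disc $B_4\subset\R^2$. If the $L^2$ norm $\varepsilon$ of its curvature is smaller than an absolute constant, then there is $U\in H^2(B_4;SU(2))$ such that $d+\alpha=U(d+\A)U^{-1}$ satisfies $\|\alpha\|_{H^1(B_4)}\le C\varepsilon$.
\end{thmx}

\begin{lemma}\label{local}
Let $\eta$ be sufficiently small, depending on $M$. Assume that
\[
\|\phi\|_2^2\le M,\qquad\delta(\phi)\le\eta^2,\qquad\int_{B_4\setminus B_{\eta/2}}|\phi|^2\le\eta^4 .
\]
Then on $B_2$ there are a function $E_0$, a matrix function $g_0$ and a nowhere vanishing holomorphic map $F_0$ such that $\sigma_0=g_0F_0$ satisfies
\begin{equation}\label{loc1}
\Big|\phi-\frac{\det(\sigma_0,\partial\sigma_0)}{|\sigma_0|^2}\Big|\le E_0,\qquad\|E_0\|_{H^1(B_2)}+\|g_0-I\|_{H^2(B_2)}\le C\eta^2 .
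\end{equation}
Moreover $F_0=e^{h_0}Q_0\,(1,f_0+\psi_0)^T$, where:
\begin{enumerate}[label=(\roman*)]
\item $Q_0$ is a monic polynomial with all zeroes in $B_\eta$, and
\[
\pi\deg Q_0\le\int_{B_3}|\phi|^2+C\eta^2;
\]
\item $f_0$ is a rational function with reduced denominator $Q_0$, and
\[
|f_0(z)|+|z||f_0'(z)|\le C\eta^2/|z|\quad\text{for }|z|\ge2\eta;
\]
\item $h_0$ and $\psi_0$ are holomorphic in $B_2$, with $|\psi_0|\le C\eta$ in $B_2$ and $|h_0'|\le C$ in $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=a_\phi$. Then $a=\partial v$ for the real function
\[
v(z)=\frac2\pi\int\ln\frac{|z-w|}{1+|w|}\,|\phi(w)|^2\,dA(w).
\]
Consider the $SU(2)$ connection $\A=\A_z\,dz+\A_{\bar z}\,d\bar z$, of class $H^1_{loc}$, given by
\[
\A_z=\begin{pmatrix}a/2&0\\ \phi&-a/2\end{pmatrix},\qquad\A_{\bar z}=-\A_z^* .
\]
Using $\db a=|\phi|^2$ we compute its curvature:
\[
\partial\A_{\bar z}-\db\A_z+[\A_z,\A_{\bar z}]=-\begin{pmatrix}0&\overline{\Db_\phi\phi}\\ \Db_\phi\phi&0\end{pmatrix}.
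\]
The section $s=(e^{v/2},0)^T$ satisfies
\begin{equation}\label{sect}
\db s+\A_{\bar z}s=0,\qquad\det(s,\partial s+\A_zs)=|s|^2\phi .
\end{equation}
Theorem \ref{thmB} provides $U$ and $\alpha$ with $\|\alpha\|_{H^1(B_4)}\le C\eta^2$. Then $\sigma_0=Us$ satisfies \eqref{sect} with $\alpha$ in place of $\A$. This gives the pointwise bound in \eqref{loc1}, on all of $B_4$, with $E_0=C|\alpha|$.

Let $\chi\in C_c^\infty(B_4)$ be equal to $1$ on $B_3$. The operator $\Ca$ maps $H^1_0(B_4)$ boundedly into $H^2(B_4)$, and multiplication is bounded from $H^1\times H^2$ to $H^1$. So the equation $g_0=I-\Ca(\chi\alpha_{\bar z}g_0)$ is solved by a Neumann series, with $\|g_0-I\|_{H^2(B_4)}\le C\eta^2$. In $B_3$ we have $\db g_0+\alpha_{\bar z}g_0=0$. Hence $F_0=g_0^{-1}\sigma_0$ is holomorphic and nowhere zero in $B_3$, and \eqref{loc1} is proved.

By \eqref{leib} we have $|S[F_0]|\le(1+C\eta^2)|\phi|+C(E_0+|\nabla g_0|)$ in $B_3$. Therefore
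\begin{equation}\label{areas}
\int_{B_3}|S[F_0]|^2\le\int_{B_3}|\phi|^2+C\eta^2,\qquad\int_{B_3\setminus B_{\eta/2}}|S[F_0]|^2\le C\eta^4 .
\end{equation}
Theorem \ref{thmA}, applied on discs of radius $\eta/2$, gives $|S[F_0]|\le C\eta$ on $\{\eta\le|z|\le2\}$. So the line $\C F_0$ moves by at most $C\eta$ on this annulus. We may multiply $\sigma_0$ and $F_0$ by a constant matrix in $SU(2)$ and conjugate $g_0$ by it. In this way we arrange that $F_0=(\hat Q,\hat P)^T$ and $\hat f=\hat P/\hat Q$ satisfy
\begin{equation}\label{smallf}
|\hat f|\le C\eta\quad\text{on }\{\eta\le|z|\le2\}.
\end{equation}

All zeroes of $\hat Q$ in $\overline{B_2}$ lie in $B_\eta$. So $\hat Q=e^{h_0}Q_0$ in $B_2$, with $Q_0$ the monic polynomial having these zeroes. By \eqref{smallf} and the argument principle, $\hat f$ takes each value $w$ with $|w|>C\eta$ exactly $\deg Q_0$ times in $B_2$. Hence $\int_{B_2}|S[F_0]|^2\ge\pi\deg Q_0/(1+C\eta^2)$, and (i) follows from \eqref{areas}.

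Let $f_0$ be the sum of the principal parts of $\hat f$ in $B_\eta$, and let $\psi_0=\hat f-f_0$. For $|z|>\eta$ we have
\[
f_0(z)=\frac1{2\pi i}\oint_{|w|=\eta}\frac{\hat f(w)}{z-w}\,dw ,
\]
which gives (ii). The bound on $\psi_0$ then follows from \eqref{smallf} and the maximum principle.

Finally, $|\sigma_0|=e^{v/2}$. So \eqref{smallf} and (i) show that $|\re h_0-v/2|\le C$ on $\{1\le|z|<2\}$. We also have $\int_{B_2}|\nabla v|=2\int_{B_2}|a|\le C$. By Poincar\'e's inequality, the harmonic function $\re h_0$ is within $L^1$ distance $C$ of a constant on some circle of radius between $3/2$ and $2$. The Poisson formula gives $|h_0'|\le C$ in $B_1$.
\end{proof}

\begin{thm}\label{thm1}
Let $\delta>0$, $\|\phi\|_2^2\le M$, $\delta(\phi)\le\delta$ and $n=\lfloor M/\pi\rfloor$. Then there is $S\in\M_n$ which satisfies \eqref{main1}.
\end{thm}

\begin{proof}
By scaling we take $\delta=1$. We apply Lemma \ref{scale} with a small $\eta$, to be fixed in terms of $M$. Since $c_\eta\le r\le1$, it is enough to approximate $\tilde\phi$, which we denote again by $\phi$. Thus $\delta(\phi)\le\eta^2$, and \eqref{neck} and \eqref{outer} hold. Lemma \ref{local}, centered at $x_i$, provides $E_i,g_i,\sigma_i,F_i,h_i,Q_i,f_i,\psi_i$.

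We first assemble these local data into one polynomial pair. Set
\[
t_i=\frac{e^{h_i}}{\prod_{j\ne i}Q_j},\qquad c_i=\frac{t_i(x_i)}{\overline{t_i(x_i)}},\qquad Q=\prod_jQ_j,\qquad f=\sum_jc_jf_j .
\]
Then $F=(Q,Qf)^T$ is a polynomial pair of degree $\nu=\sum_j\deg Q_j$. The discs $B_3(x_j)$ are disjoint, so Lemma \ref{local}(i) gives $\pi\nu\le M+C\eta^2$. Hence $\nu\le n$ for small $\eta$.

In $B_2(x_i)$ we have $f_i+\psi_i=\bar c_if+\tilde\psi_i$, where $\tilde\psi_i=\psi_i-\bar c_i\sum_{j\ne i}c_jf_j$ is holomorphic and $|\tilde\psi_i|\le C\eta$. By the choice of $c_i$, it follows that $F_i=q_iT_iF$ with
\[
q_i=\begin{pmatrix}t_i(x_i)&0\\0&\overline{t_i(x_i)}\end{pmatrix}\in\HH,\qquad T_i=\frac{t_i}{t_i(x_i)}\begin{pmatrix}1&0\\c_i\tilde\psi_i&1\end{pmatrix}.
\]
Since $|t_i'/t_i|\le C$ in $B_1(x_i)$, we have $|T_i-I|\le C\eta$ and $|\nabla T_i|\le C$ in $B_{4\eta}(x_i)$. Therefore $\sigma_i=q_i\tilde g_iF$, where $\tilde g_i=(q_i^{-1}g_iq_i)T_i$ satisfies
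\[
|\tilde g_i-I|\le C\eta,\qquad|\nabla\tilde g_i|\le C(1+|\nabla g_i|)\qquad\text{in }B_{4\eta}(x_i).
\]
Take cut-off functions $\chi_i$, equal to $1$ on $B_{2\eta}(x_i)$ and supported in $B_{4\eta}(x_i)$. Define $g=I+\sum_i\chi_i(\tilde g_i-I)$. By \eqref{trud} and \eqref{loc1},
\begin{equation}\label{gbound}
\|g-I\|_\infty\le C\eta,\qquad\|\nabla g\|_p\le C_\eta\sqrt p .
\end{equation}

The constant quaternion $q_i$ does not affect the quotient $\det(\sigma_i,\partial\sigma_i)/|\sigma_i|^2$. So \eqref{loc1} and \eqref{leib} give
\[
|\phi-S^g[F]|\le E_i+C|\nabla g|\quad\text{in }B_{2\eta}(x_i).
\]
Outside these discs $\phi$ is controlled by \eqref{outer}, while
\[
|S^g[F]|\le C|f'|\le C\eta^2\sum_j|z-x_j|^{-2}.
\]
Altogether $\|\phi-S^g[F]\|_p\le C_\eta\sqrt p$ for all $p\ge4$.

The first constant in \eqref{gbound} does not depend on $\eta$. So we can fix $\eta=\eta(M)$ such that Proposition \ref{key} applies in every degree up to $n$. We obtain $S\in\M_\nu$ with $\|\phi-S\|_p\le C\sqrt p$ for all $p\ge4$. (If $\nu=0$, then $S^g[F]=0$ and we take $S=0$.)

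It remains to raise the degree when $\nu<n$. Write now $S=S[F]$ with $F=(Q,P)^T$. After a rotation in $SU(2)$, the function $f=P/Q$ vanishes at infinity. For $t>0$, the map $F_t=(Q,P+tzQ)^T$ is a polynomial pair of degree $\nu+1$. By \eqref{Sf},
\[
|S[F_t]-S|\le t+|f'|\,\Big|\frac1{1+|f+tz|^2}-\frac1{1+|f|^2}\Big| .
\]
On a fixed large disc containing the poles of $f$, the last term is at most $(e^{t|z|}-1)|S|$. Outside this disc it is at most $t|zf'|$, and $zf'$ is bounded there. So $\|S[F_t]-S\|_\infty\le1$ for small $t$. Both functions have mass at most $M$, hence $\|S[F_t]-S\|_p\le C$ for all $p\geq 4$. After $n-\nu$ such steps we reach $\M_n$.
\end{proof}

\section{Energy estimates and their optimality.}\label{sec4}

Let $\mathcal Ih(z)=\int h(w)|z-w|^{-1}dA(w)$. We need the following bound, which is uniform over $\M_n$ and is proved in the Appendix:
\begin{equation}\label{line}
\|\mathcal I(|S|)\|_\infty\le6\pi n\qquad\text{for all }S\in\M_n .
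\end{equation}

\begin{thm}\label{thm2}
The vortex $S$ of Theorem \ref{thm1} also satisfies \eqref{main2} and \eqref{main3}.
\end{thm}

\begin{proof}
By scaling we take $\delta=1$. Put $\xi=\phi-S$ and $b=a_\phi-a_S$. Then $\|\xi\|_2\le C$, $\|\xi\|_p\le C\sqrt p$ for $p\ge4$, and
\[
\pi|b|\le2\,\mathcal I(|S||\xi|)+\mathcal I(|\xi|^2).
\]
The operator $\psi\mapsto\mathcal I(|S|\psi)$ is bounded on $L^\infty$ by \eqref{line}. It is bounded on $L^4$ by H\"older's inequality and the Hardy--Littlewood--Sobolev inequality $\|\mathcal Ih\|_4\le C\|h\|_{4/3}$. By interpolation it is bounded on $L^p$, uniformly for $p\ge4$. Furthermore
\[
\|\mathcal I(|\xi|^2)\|_4\le C\|\xi\|_2\|\xi\|_4\le C,\qquad\|\mathcal I(|\xi|^2)\|_\infty\le\|\xi\|_2^2+C\|\xi\|_8^2\le C.
\]
Hence $\|b\|_p\le C\sqrt p$ for all $p\ge4$.

Let $\Lambda=e+\|\phi\|_4^4$, so that $L=\ln\Lambda$. From now on $p=4L$ and $q=2p/(p-2)$. Since $\|\phi\|_q\le\|\phi\|_2^{1-4/p}\|\phi\|_4^{4/p}\le C$, H\"older's inequality gives
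\[
\|b\phi\|_2+\|\xi\phi\|_2\le C\sqrt L,\qquad\|\xi S\|_2\le\|\xi\phi\|_2+\|\xi\|_4^2\le C\sqrt L .
\]
In particular $\||\phi|^2-|S|^2\|_2\le C\sqrt L$. Next, $\Db_S\xi=\Db_\phi\phi-\bar b\phi$. So \eqref{bog}, with $S$ and $\xi$ in place of $\phi$ and $\psi$, yields $\|\nabla_S\xi\|_2\le C\sqrt L$. Since
\[
|\nabla_\phi\phi-\nabla_SS|\le|\nabla_S\xi|+2|b\phi| ,
\]
we obtain \eqref{main2}.

For \eqref{main3} we use $|\nabla\xi|\le|\nabla_S\xi|+2|a_S\xi|$. It suffices to show $\|a_S\xi\|_2\le CL$, and we may assume $n\ge1$. We split the plane according to the distance from the set $Z$ in \eqref{distZ}.

Where $\dist(z,Z)\ge1$ we have $|a_S|\le n$, and the contribution is at most $C$. Where $\Lambda^{-1}\le\dist(z,Z)\le1$, the $L^q$ norm of $a_S$ is at most $C\Lambda^{2/p}L^{1/q}\le C\sqrt L$ by \eqref{distZ}. So this region contributes at most $C\sqrt L\,\|\xi\|_p\le CL$. The remaining region has area at most $C\Lambda^{-2}$, and $\|a_S\|_4\le C\|S\|_2\|S\|_4\le C\Lambda^{1/4}$. It contributes at most $C\|a_S\|_4\|\xi\|_8\Lambda^{-1/4}\le C$.
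\end{proof}

We now turn to optimality. Let $S_0=(1+|z|^2)^{-1}\in\M_1$. Attaching a very wide second bubble to $S_0$ produces a bounded, non-decaying solution of the linearized equation. We shall truncate this solution logarithmically, a device also used for harmonic maps in \cite{DSW,Rup}.

\begin{thm}\label{thm3}
For every $n\ge1$ there are $c>0$ and a sequence $\phi_j\in H^1$, with $\|\phi_j\|_2^2=\pi n$, $\|\phi_j\|_4\to\|S_0\|_4$ and $0<\delta_j:=\delta(\phi_j)\to0$, such that
\[
\big\||\phi_j|^2-|S|^2\big\|_2^2\ge c\,\delta_j^2\,|\ln\delta_j|,\qquad\|\nabla(\phi_j-S)\|_2^2\ge c\,\delta_j^2\,|\ln\delta_j|^2
\]
for all $S\in\M_0\cup\dots\cup\M_n$.
\end{thm}

For the proof we need a description of the vortices whose modulus is close to $S_0$.

\begin{lemma}\label{near}
Let $\rho_j\to\infty$, and let $S_j$ be vortices with $\rho_j\||S_j|-S_0\|_4^2\to0$. Then, along a subsequence, $S_j=S[(Q_j,P_j)^T]$ for polynomial pairs such that
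\[
\frac{P_j}{Q_j}=\frac{\lambda_j}{z-z_j}+u_j\quad\text{in }\overline{B_{\rho_j}},
\]
where $\lambda_j\to1$, $z_j\to0$, and $u_j$ is holomorphic with $\sup_{B_{\rho_j}}|u_j|\to0$.
\end{lemma}

\begin{proof}
Choose polynomial pairs representing $S_j$, and let $f_j=P_j/Q_j$. Since $\|S_j\|_4$ is bounded, Theorem \ref{thmA} shows that $f_j^\#$ is uniformly bounded. By Marty's theorem, a subsequence converges locally uniformly in the spherical metric. The limit has spherical derivative $S_0$, so it is a rotation of $1/z$. After multiplying the pairs by a fixed matrix in $SU(2)$, we have $f_j\to1/z$.

By H\"older's inequality $\int_{B_{2\rho_j}}(|S_j|-S_0)^2\to0$. Fix a large $T$. For large $j$ we then have
\begin{equation}\label{smallarea}
\int_{\{T<|z|<2\rho_j\}}|S_j|^2\le CT^{-2}.
\end{equation}
The circle $|z|=T$ is mapped by $f_j$ into a closed spherical cap of radius $C/T$ around $0$. By \eqref{smallarea} and Theorem \ref{thmA}, the circle $|z|=\rho_j$ is also mapped into a closed cap of radius $C/T$.

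The complement of the two caps is connected. So all its points have the same number of preimages in $\{T<|z|<\rho_j\}$, and this number is zero by \eqref{smallarea}. The image of the closed annulus is connected, hence $|f_j|\le C/T$ on it.

It follows that $f_j$ has exactly one pole $z_j$ in $\overline{B_{\rho_j}}$. This pole is simple, tends to $0$, and has residue $\lambda_j\to1$. Since $T$ is arbitrary, $\max_{|z|=\rho_j}|f_j|\to0$, and the maximum principle gives the bound on $u_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Define
\[
w=2\re(z^2)S_0,\qquad\psi=(z^2+w)S_0,\qquad h=2S_0\re\psi=2\re(z^2)(3+|z|^2)S_0^3 .
\]
Then $\psi$ is bounded and $|h|\le CS_0$. A direct computation gives $\partial\db w=-h$. Both $\Ca h$ and $\partial w$ vanish at infinity, so $\Ca h=-\partial w$. Since $\Db_{S_0}\psi=S_0\db(\psi/S_0)=S_0\db w$, we obtain
\begin{equation}\label{reso}
\Db_{S_0}\psi+S_0\,\overline{\Ca h}=0 .
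\end{equation}

Let $R\to\infty$ and $t=R^{-4}$. Let $\chi$ be equal to $1$ for $|z|\le\sqrt R$, to $2-2\ln|z|/\ln R$ for $\sqrt R\le|z|\le R$, and to $0$ for $|z|\ge R$. Put $\phi^0=S_0+t\chi\psi$. By \eqref{reso},
\[
\begin{split}
\Db_{\phi^0}\phi^0={}&t\Big[\psi\,\db\chi+(1-\chi)S_0\,\overline{\Ca h}-S_0\,\overline{\Ca((1-\chi)h)}\Big]\\
&+t^2\Big[\chi\psi\,\overline{\Ca(\chi h)}+\phi^0\,\overline{\Ca(\chi^2|\psi|^2)}\Big].
\end{split}
\]
We use the bound $\|\Ca u\|_\infty\le C(\|u\|_{3/2}+\|u\|_3)$. The three terms in the first bracket have $L^2$ norms $O((\ln R)^{-1/2})$, $O(R^{-1/2})$ and $O(R^{-1/3})$. The second bracket has $L^2$ norm $O(R^{4/3})$. Hence $\delta(\phi^0)\le Ct/\sqrt{\ln R}$.

Next we adjust the mass. Since $\int\chi h=0$, the mass of $\phi^0$ is $\pi+O(t^2R^2)$. Multiplying by a constant $1+O(t^2R^2)$, we obtain a field $\phi^1$ of mass $\pi$ with $\delta(\phi^1)\le Ct/\sqrt{\ln R}$. Let $\zeta\in C_c^\infty$ have mass $\pi(n-1)$, and put $\zeta_\ell=\ell^{-1}\zeta(\cdot/\ell)$. As $\ell\to\infty$, we have $\zeta_\ell\to0$ in $L^4\cap L^\infty$ and weakly in $L^2$, and $\nabla\zeta_\ell\to0$ in $L^2$. By the Hardy--Littlewood--Sobolev inequality, $a_{\phi^1+\zeta_\ell}\to a_{\phi^1}$ in $L^4$. So the mass of $\phi^1+\zeta_\ell$ tends to $\pi n$, and $\delta(\phi^1+\zeta_\ell)\to\delta(\phi^1)$. Taking $\ell$ large and normalizing, we get $\phi=\phi_R$ of mass $\pi n$ with
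\begin{equation}\label{example}
\delta(\phi)\le\frac{Ct}{\sqrt{\ln R}},\qquad\|\phi-\phi^0\|_4+\|\phi-\phi^0\|_\infty=o(t),\qquad\|\phi-S_0\|_4^2=o(t).
\end{equation}

In the next two claims we argue along arbitrary sequences $R\to\infty$ and $S=S_R\in\M_0\cup\dots\cup\M_n$, passing to subsequences when needed. Whenever Lemma \ref{near} applies with a radius $\rho$, we write
\[
f=\frac PQ=\frac{\lambda}{z-z_*}+u,\qquad m=\frac\lambda{z-z_*}+u(0).
\]
Cauchy's estimates give $u'=o(\rho^{-1})$ and $u''=o(\rho^{-2})$ in $B_{\rho/2}$. The M\"obius map $m$ has $m^\#=\mu/(\mu^2+|z-y|^2)$, with $\varepsilon:=|\mu-1|+|y|\to0$. On the annulus $K=\{\frac12<|z|<1\}$ we thus have, uniformly,
\begin{equation}\label{taylor}
|S|^2=S_0^2+2(\mu-1)(|z|^2-1)S_0^3+4\re(\bar yz)S_0^3+O(\varepsilon^2)+o(\rho^{-1}).
\end{equation}

\medskip
\underline{Claim 1:} $\||\phi|^2-|S|^2\|_2\ge ct$ for large $R$.

Otherwise this norm is $o(t)$ along a sequence. Then $\||S|-S_0\|_4^2=o(t)$ by \eqref{example}, and Lemma \ref{near} applies with $\rho=1/t$. On the other hand, $|S|^2=S_0^2+th+o(t)$ in $L^2(K)$. Comparing with \eqref{taylor}, we find in $L^2(K)$
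\[
2(\mu-1)(|z|^2-1)S_0^3+4\re(\bar yz)S_0^3-th=O(\varepsilon^2)+o(t).
\]
The three terms on the left have angular frequencies $0$, $1$ and $2$, so they are orthogonal. Hence $\varepsilon+t\le C\varepsilon^2+o(t)$, which is impossible.

\medskip
\underline{Claim 2:} $\|\nabla(\phi-S)\|_2^2\ge ct^2\ln R$ for large $R$.

We may assume that $\|\nabla(\phi-S)\|_2\le t\sqrt{\ln R}$. The masses are bounded, so the Gagliardo--Nirenberg inequality and \eqref{example} give $\||S|-S_0\|_4^2\le Ct\sqrt{\ln R}$. Thus Lemma \ref{near} applies with $\rho=R^{-1/8}/t$, and \eqref{taylor} gives $|y|^2\le Ct\sqrt{\ln R}$.

Write $Q=(z-z_*)\tilde Q$. The polynomial $\tilde Q$ has degree less than $n$ and no zeroes in $B_\rho$. So $\tilde Q^2/|\tilde Q|^2=\omega+O(|z|/\rho)$ in $B_{\rho/2}$, with a constant $\omega$ of modulus one. Let $\gamma=\omega u'(0)$. For $z=re^{i\theta}$ with $R^{1/4}\le r\le R^2$, formula \eqref{Sf} gives
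\[
S=-\frac{\omega\lambda}{|\lambda|}\,m^\#+\gamma e^{2i\theta}(1+o(1))+O\Big(\frac1{\rho r}+\frac r{\rho^2}\Big),
\]
and the last term is $o(t)$. The coefficient of $e^{2i\theta}$ in the Fourier series of $m^\#$ is $O(|y|^2r^{-4})=o(t)$. The corresponding coefficient of $\psi$ is $1+o(1)$. So the coefficient of $e^{2i\theta}$ in $\phi-S$ equals
\[
t\chi(r)-\gamma+o(t+|\gamma|),
\]
uniformly in this range of $r$. Now $\chi=1$ on $[R^{1/4},R^{1/2}]$ and $\chi=0$ on $[R,R^2]$, while $\max(|t-\gamma|,|\gamma|)\ge(t+|\gamma|)/3$. So the coefficient has modulus at least $t/4$ throughout one of these two intervals. Integrating $r^{-2}|\partial_\theta(\phi-S)|^2$ over the corresponding annulus proves Claim 2.

\medskip
By Claim 1 we have $\delta(\phi)>0$, since otherwise \eqref{main2} would apply with arbitrarily small $\delta$. Finally, \eqref{example} and $t=R^{-4}$ give
\[
\delta(\phi)^2|\ln\delta(\phi)|\le Ct^2,\qquad\delta(\phi)^2|\ln\delta(\phi)|^2\le Ct^2\ln R .
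\]
Together with the two claims, this completes the proof.
\end{proof}

\section{Appendix: The proof of \eqref{line}.}

The estimate follows from a form of Spijker's lemma on the sphere, see \cite{WT}. We do not need the best constant, and we include the short argument.

Let $S=S[F]\in\M_n$ and $f=P/Q$. Along a line $z+se^{i\theta}$, $s\in\R$, consider the unit vector
\[
N(s)=\frac{(2\re f,\;2\im f,\;|f|^2-1)}{1+|f|^2},\qquad\text{for which}\quad|N'(s)|=2|S(z+se^{i\theta})| .
\]
Each component of $N$ is a quotient of real polynomials in $s$ of degree at most $2n$, with values in $[-1,1]$. Unless it is constant, it takes each value at most $2n$ times. So its total variation is at most $4n$. Summing over the three components gives $\int_\R|S(z+se^{i\theta})|\,ds\le6n$. In polar coordinates around $z$ we conclude that
\[
\mathcal I(|S|)(z)=\int_0^\pi\!\!\int_\R|S(z+se^{i\theta})|\,ds\,d\theta\le6\pi n .
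\]

\end{document}
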